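\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{On unit fractions from sparse sets of shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, how large the reciprocal sum of a set of primes up to $N$ must be to force a subset $S$ with $\sum_{p\in S}\frac{1}{p-1}=1$. The answer is $\frac12\log^*N+O(1)$, where $\log^*$ is the iterated logarithm. We obtain the corresponding threshold for every shift and every admissible rational. In particular, Agrawal's theorem on shifted Golomb primes extends to subsets of positive density.
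\end{abstract}

\maketitle

\section{Introduction}

Every positive rational is a sum of distinct unit fractions. An old problem, going back to Wilf \cite{Wi} and Graham \cite{Gr}, asks how far the denominators can be restricted before this fails. The primes are not enough, since no sum of reciprocals of distinct primes is a positive integer. Sun \cite{Su} conjectured that the shifted primes $p-1$ are enough, and Bloom \cite{Bl2} proved this for an arbitrary shift.

\begin{theorem}[Bloom \cite{Bl2}]
If $h\neq 0$ and $a,b\geq 1$ are integers with $(b,h)=1$, then there is a finite set $S$ of primes $p>h$ such that $\sum_{p\in S}\frac{1}{p-h}=\frac ab$.
\end{theorem}

Bloom also showed that, subject to a congruence condition, the primes can be drawn from any set of positive relative density. Such a set has reciprocal sum\footnote{We write $f\ll g$ or $f=O(g)$ if $\abs f\leq Cg$ for a constant $C$. All implied constants, and the meaning of `sufficiently large', may depend on the fixed integers $h$, $a$ and $b$.} $\gg\log\log N$ up to $N$. Agrawal \cite{Ag} recently asked how thin a set of denominators can be, and proved the analogous theorem for the Golomb primes, whose reciprocal sum is about $\log\log\log N$. Her proof uses the distribution of these particular primes in arithmetic progressions, and she points out that it does not extend to their subsets of positive density.

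This leaves the problem of finding the size at which an \emph{arbitrary} set of primes must yield a representation. Results for general sets of integers do not help: the theorem of Liu and Sawhney \cite{LS}, which improves on \cite{Bl1}, needs a reciprocal sum of $(\log N)^{4/5+o(1)}$, more than the shifted primes have in total. One might guess that divergence of $\sum\frac1p$ is the right condition. We show that this is false, and find the exact rate of divergence required. Let $\log^*N$ be the number of times the natural logarithm must be applied to $N$ to reach a number that is at most $1$.

\begin{theorem}\label{th-main}
Let $P$ be a set of primes. If
\[\sum_{\substack{p\in P\\ p\leq N}}\frac1p-\frac12\log^*N\]
is unbounded above, then every positive integer equals $\sum_{p\in S}\frac1{p-1}$ for some finite $S\subset P$. On the other hand, there is a set $P$ for which this difference is bounded and no positive integer has such a representation.
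\end{theorem}

This is a case of a more general result. Fix $h\neq0$ and $a,b\geq1$ with $(b,h)=1$, and call a positive integer of the form $p-h$ a shifted prime. Let $\lambda_{h,a,b}(N)$ be the largest value of $\sum_{n\in A}\frac1n$ over all sets $A\subset[1,N]$ of shifted primes divisible by $b$ that have no subset $S$ with $\sum_{n\in S}\frac1n=\frac ab$.

\begin{theorem}\label{th-general}
Let $\kappa=2b$ if $bh$ is odd, and $\kappa=b$ otherwise. Then
\[\lambda_{h,a,b}(N)=\frac1\kappa\log^*N+O(1).\]
\end{theorem}

The Golomb primes $3,5,17,23,29,\ldots$ are defined by starting from $3$ and repeatedly taking the next prime that is not congruent to $1$ modulo any earlier term \cite{Go}. Erd\H{o}s \cite{Er} proved that their counting function is $\sim x/(\log x\log\log x)$. Hence a subset of positive relative lower density has reciprocal sum $\gg\log\log\log N$ up to $N$, and Theorem~\ref{th-general} immediately settles the case left open in \cite{Ag}.

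\begin{corollary}
Let $P$ be a set of Golomb primes, and suppose that those $p\in P$ with $p\equiv h\pmod b$ have positive lower density in the Golomb primes. Then for every $a\geq1$ there is a finite set $S\subset P$ of primes $p>h$ with $\sum_{p\in S}\frac1{p-h}=\frac ab$.
\end{corollary}

Our method also gives a sharp analogue for shifted primes of Croot's colouring theorem \cite{Cr}.

\begin{theorem}\label{th-colour}
Let $f_h(r)$ be the least $N$ such that every $r$-colouring of the shifted primes in $[2,N]$ has a monochromatic set $S$ with $\sum_{n\in S}\frac1n=1$. Then $\log\log f_h(r)\sim r$ as $r\to\infty$.
\end{theorem}

\subsection*{Comparison to earlier methods}
We use the Fourier analytic method of Croot \cite{Cr}, in which the minor arcs are controlled by finding one integer in a short interval that is divisible by many prescribed prime powers. From Bloom \cite{Bl1} we take the form of this condition in which each prime power is tested separately, and the factorisation used to verify it. The pruning in Lemma~\ref{lem-prune} also comes from these two papers. Sampling with a biased coin, so that the target becomes the mean, is as in \cite{CFH,LS}. Agrawal \cite{Ag} already exploits the fact that the denominators are shifted primes when treating the minor arcs, and combines several intervals through a common denominator.

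Two further points lead to a sharp result. First, we prove a statement about a single dyadic interval that has no density hypothesis and reaches almost the whole range of possible sums. Its cost is an exceptional set whose reciprocal sum converges when taken over all intervals. Secondly, we find the common denominator by averaging. An upper bound sieve shows that a large set of shifted primes can avoid only few primes, so a single auxiliary prime serves nearly all dyadic intervals in a very long range. No distribution in arithmetic progressions is assumed.

\subsection*{Structure of the paper}
Section~\ref{sec-main} states the result for one dyadic interval, Proposition~\ref{prop-main}, and derives the theorems from it. Sections~\ref{sec-fourier}--\ref{sec-glue} prove that proposition. The construction that gives the lower bounds in Theorems~\ref{th-main} and \ref{th-general} is independent of these sections, and is in Appendix~\ref{app}. The numerical exponents in the proofs have not been optimised.

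\section{The main proposition}\label{sec-main}

With $\kappa$ as in Theorem~\ref{th-general}, we have $(\kappa,h)=1$ and $2\mid\kappa h$. Every shifted prime divisible by $b$, except possibly $2-h$, is divisible by $\kappa$. We remove this factor and work with
\[\cM=\{n\geq1:\kappa n+h\textrm{ is prime}\}.\]
For a finite set $A$ of positive integers, let $R(A)=\sum_{n\in A}\frac1n$ and let $[A]$ be the least common multiple of $A$. The letters $p$ and $\ell$ denote primes, and $q$ denotes a prime power. We use without comment the standard estimates (see \cite[Chapter 2]{MV})
\[\sum_{p\leq x}\frac1p=\log\log x+O(1),\qquad \sum_{q\leq x}\frac1q=\log\log x+O(1),\]
\[\sum_{m\leq x}\frac1{\varphi(m)}\ll\log x,\qquad \exp\Big(\sum_{p\mid m}\frac1p\Big)\leq\frac m{\varphi(m)}\ll\log\log 3m.\]

If $S\subset B$ then $R(S)$ lies in $[0,R(B)]$ and is a multiple of $1/[B]$. The main proposition says that, after a few elements have been removed, these are essentially the only restrictions.

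\begin{proposition}\label{prop-main}
Let $N$ be sufficiently large and let $A\subset\cM\cap(N,2N]$. There is a set $B\subset A$ with
\[\abs{A\setminus B}\leq\frac N{(\log N)^{1.005}}\]
such that every multiple $t$ of $1/[B]$ satisfying
\begin{equation}\label{eq-range}
\frac{R(B)}{\log N}\leq t\leq\Big(1-\frac1{\log N}\Big)R(B)
\end{equation}
is equal to $R(S)$ for some $S\subset B$.
\end{proposition}

If $A$ is very small then $B$ may be empty. What matters about the exponent $1.005$ is that it exceeds $1$, so that the loss in $R(A)$ is summable over dyadic values of $N$.

One interval has reciprocal sum only $O(1/\log N)$, so many intervals are needed to reach an integer. They can cooperate only if their least common multiples share factors. Heuristically, a set that avoids every prime below $X$ has relative density about $1/\log X$, and so it must continue until $\log\log N$ has order $\log X$ before its reciprocal sum reaches $1$. Each fresh start with new primes therefore costs one exponential. This is the source of $\log^*N$.

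\subsection{Combining dyadic intervals}
We need the following upper bound sieve, both here and later.

\begin{lemma}\label{lem-sieve}
Let $D\geq1$ be an integer, let $x\geq z\geq2$, and let $\cE$ be a set of primes not exceeding $z$. The number of positive integers $m\leq x$ such that $\kappa Dm+h$ is a prime greater than $z$, and $m$ has no prime factor in $\cE$, is
\[\ll\frac x{\log z}\cdot\frac D{\varphi(D)}\exp\Big(-\sum_{p\in\cE}\frac1p\Big),\]
uniformly in $D$, $x$, $z$ and $\cE$.
\end{lemma}
\begin{proof}
Let $p\leq z$ with $p\nmid 2h$. If $p\nmid\kappa D$ then $m$ avoids the non-zero class $-h(\kappa D)^{-1}$ modulo $p$, and if $p\in\cE$ then $m$ avoids the zero class. Let $\rho(p)\leq2$ be the number of classes excluded in this way, with $\rho(p)=0$ for $p\mid 2h$. By Brun's sieve \cite[Theorem 2.2]{HR}, the number of $m\leq x$ avoiding them is
\[\ll x\prod_{p\leq z}\Big(1-\frac{\rho(p)}p\Big)\ll x\exp\Big(-\sum_{p\leq z}\frac1p+\sum_{p\mid D}\frac1p-\sum_{p\in\cE}\frac1p\Big),\]
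which gives the stated bound.
\end{proof}

\begin{proposition}\label{prop-block}
Let $u$ be sufficiently large, and define $X$ and $Y$ by
\[\log\log X=u\quad\textrm{and}\quad\log\log Y=e^{\sqrt u}.\]
If $A\subset\cM\cap(X,Y]$, then every integer $k$ with $0\leq k\leq(1-6u^{-1/2})R(A)$ is equal to $R(S)$ for some $S\subset A$.
\end{proposition}
\begin{proof}
We may assume that $k\geq1$, so that $1\leq R(A)\ll e^{\sqrt u}$. Let $N_i=2^iX$, where $i\geq0$ ranges over the $J\leq2\log Y$ indices with $N_i<Y$. Apply Proposition~\ref{prop-main} to each $A\cap(N_i,2N_i]$, and call the resulting set $B_i$. The elements removed have reciprocal sum at most
\[\sum_i(\log N_i)^{-1.005}\ll(\log X)^{-0.005}\ll e^{-\sqrt u}.\]
Next discard every $i$ with $\abs{B_i}<e^{-2\sqrt u}N_i/\log N_i$. This costs at most
\[e^{-2\sqrt u}\sum_i\frac1{\log N_i}\ll e^{-2\sqrt u}\log\log Y=e^{-\sqrt u}.\]

For each remaining $i$, apply Lemma~\ref{lem-sieve} with $D=1$, $x=2N_i$ and $z=N_i^{1/2}$, taking $\cE$ to be the set of primes up to $X^{1/2}$ that do not divide $[B_i]$. Every element of $B_i$ is counted, and so
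\[\sum_{\substack{\ell\leq X^{1/2}\\ \ell\nmid[B_i]}}\frac1\ell\leq2\sqrt u+O(1).\]
Let $Z=\exp(e^{u/2})$. Multiplying by $R(B_i)$ and summing over the remaining $i$, we obtain
\[\sum_{Z<\ell\leq X^{1/2}}\frac1\ell\sum_{i:\,\ell\nmid[B_i]}R(B_i)\leq(2\sqrt u+O(1))R(A).\]
Since $\sum_{Z<\ell\leq X^{1/2}}\frac1\ell=\frac u2+O(1)$, there is a prime $\ell>Z$ for which the inner sum is at most $5u^{-1/2}R(A)$. Fix this $\ell$, and let $\mathcal I$ be the set of remaining $i$ with $\ell\mid[B_i]$. Then
\begin{equation}\label{eq-mass}
\sum_{i\in\mathcal I}R(B_i)\geq(1-5u^{-1/2})R(A)-O(e^{-\sqrt u}).
\end{equation}

For $i\in\mathcal I$ put
\[\alpha_i=\lceil e^{-u}\ell R(B_i)\rceil\quad\textrm{and}\quad\beta_i=\lfloor(1-e^{-u})\ell R(B_i)\rfloor.\]
As $\log Y=\exp(e^{\sqrt u})$, we have $\ell R(B_i)\geq Ze^{-2\sqrt u}/(2\log Y)\geq2$, and hence $\alpha_i\leq\beta_i$. Also $1/\log N_i\leq e^{-u}$. Proposition~\ref{prop-main} therefore shows that, for every integer $c\in[\alpha_i,\beta_i]$, some subset of $B_i$ has reciprocal sum $c/\ell$. The $B_i$ are disjoint, so for every integer $c\in[\sum\alpha_i,\sum\beta_i]$ some subset of $A$ has reciprocal sum $c/\ell$.

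Finally, $e^{-u}R(A)+J/\ell\ll e^{-\sqrt u}$. Together with \eqref{eq-mass} and $R(A)\geq1$, this gives
\[\frac1\ell\sum_{i\in\mathcal I}\alpha_i\leq1\quad\textrm{and}\quad\frac1\ell\sum_{i\in\mathcal I}\beta_i\geq(1-6u^{-1/2})R(A).\]
Thus we can take $c=k\ell$.
\end{proof}

\subsection{Proof of Theorems~\ref{th-main} and \ref{th-general}}
The lower bounds come from the following construction, which is carried out in Appendix~\ref{app}.

\begin{proposition}\label{prop-lower}
There is a set $M\subset\cM$ with $R(M\cap[1,N/\kappa])\geq\log^*N-O(1)$ for all $N$, such that $R(S)$ is not an integer for any finite non-empty $S\subset M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-general}]
Let $K=\kappa a/b$, which is a positive integer. The set $\{\kappa n:n\in M\}$ shows that $\lambda_{h,a,b}(N)\geq\frac1\kappa\log^*N-O(1)$. For the upper bound we discard $2-h$ and divide by $\kappa$. It then suffices to prove that if $A\subset\cM\cap[1,N]$ has no subset $S$ with $R(S)=K$, then $R(A)\leq\log^*N+O(1)$.

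Let $u_0$ be a large constant, and put $u_{j+1}=e^{\sqrt{u_j}}$ and $X_j=\exp(e^{u_j})$. The numbers $v_j=\sqrt{u_j}/4$ satisfy $v_{j+1}=e^{2v_j}/4\geq e^{v_j}$, so $\log^*X_j\geq\log^*v_j\geq j$. Hence at most $\log^*N+1$ of the sets $A_j=A\cap(X_j,X_{j+1}]$ are non-empty.

Let $\epsilon_j=6u_j^{-1/2}\leq1/2$ and $k_j=\lfloor(1-\epsilon_j)R(A_j)\rfloor$. By Proposition~\ref{prop-block}, every integer in $[0,k_j]$ is the reciprocal sum of a subset of $A_j$. It follows that $\sum_jk_j<K$. Moreover
\[R(A_j)\leq\frac{k_j+1}{1-\epsilon_j}\leq1+2k_j+2\epsilon_j,\]
and $\sum_j\epsilon_j$ converges. Summing over the non-empty $A_j$, and adding the bounded contribution of $[1,X_0]$, gives $R(A)\leq\log^*N+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take $h=b=1$, so that $\kappa=2$. Over any set of primes, the partial sums of $\frac1p$ and $\frac1{p-1}$ differ by $O(1)$. The first assertion therefore follows from Theorem~\ref{th-general}. For the second, take $P=\{2n+1:n\in M\}$. The difference in question is bounded below by Proposition~\ref{prop-lower}, and bounded above by the first assertion.
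\end{proof}

\subsection{Proof of Theorem~\ref{th-colour}}
Take $b=1$, fix $\epsilon\in(0,1)$, and let $r$ be large.

Suppose first that $\log\log N=(1+\epsilon)r$. Put $u=(\log\log\log N)^2=o(r)$, so that $Y=N$ in the notation of Proposition~\ref{prop-block}. The shifted primes in $(\kappa X,N]$ have reciprocal sum $\log\log N-u+O(1)$, so in any $r$-colouring some colour contributes at least $1+\epsilon/2$. Dividing its elements by $\kappa$ gives a set $A\subset\cM\cap(X,Y]$ with $R(A)\geq\kappa(1+\epsilon/2)$. Proposition~\ref{prop-block} with $k=\kappa$ now provides a monochromatic solution.

Suppose next that $\log\log N=(1-\epsilon)r$. Give each shifted prime in $[2,\sqrt r]$ its own colour. Split the others greedily into classes with reciprocal sum less than $1$, so that every class but the last has reciprocal sum at least $1-r^{-1/2}$. There is no monochromatic solution, and the number of colours is at most
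\[\sqrt r+1+\frac{(1-\epsilon)r+O(1)}{1-r^{-1/2}}\leq r.\]
Since $\epsilon$ was arbitrary, the theorem follows.\qed

\section{The Fourier argument}\label{sec-fourier}

In this section and the next two, $N$ is sufficiently large and
\[L=\log N,\qquad W=\exp(L^{0.99}).\]
For a prime power $q$, let $B_q$ be the set of $n\in B$ such that $q\mid n$ and $(q,n/q)=1$. Let $\cQ_B$ be the set of $q$ for which $B_q$ is non-empty, so that $[\cQ_B]=[B]$. For an interval $I$, put
\[\cD_I=\{q\in\cQ_B:\textrm{at most }W^3\textrm{ elements of }B_q\textrm{ have no multiple in }I\}.\]
The following is a version of \cite[Proposition 2]{Bl1} with a biased coin.

\begin{proposition}\label{prop-fourier}
Let $B\subset(N,2N]$ be a set of integers such that
\begin{enumerate}
\item $\abs B\geq N^{9/10}$, and
\item every closed interval $I$ of length $2N/W$ contains an integer divisible by all $q\in\cD_I$.
\end{enumerate}
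Then every multiple $t$ of $1/[B]$ satisfying \eqref{eq-range} is equal to $R(S)$ for some $S\subset B$.
\end{proposition}
\begin{proof}
Write $Q=[B]$ and $\tau=t/R(B)\in[1/L,1-1/L]$, and note that $Q>N$. Form $S$ by including each element of $B$ independently with probability $\tau$. Since $R(B)<1$, the number $R(S)-t$ is a multiple of $1/Q$ in $(-1,1)$. Writing $e(\theta)=e^{2\pi i\theta}$, orthogonality gives
\[\mathbb P(R(S)=t)=\frac1Q\sum_{-Q/2<r\leq Q/2}F(r),\]
where
\[F(r)=\prod_{n\in B}e(-\tau r/n)\big(1-\tau+\tau e(r/n)\big).\]
We show that the real part of the sum is at least $1-o(1)$.

Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. We have
\[\abs{1-\tau+\tau e(\theta)}^2=1-4\tau(1-\tau)\sin^2(\pi\theta)\leq\exp\big(-16\tau(1-\tau)\|\theta\|^2\big)\]
and $\tau(1-\tau)\geq1/(2L)$, whence
\begin{equation}\label{eq-decay}
\abs{F(r)}\leq\exp\Big(-\frac4L\sum_{n\in B}\|r/n\|^2\Big).
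\end{equation}

Suppose first that $\abs r\leq N^{3/5}$. For small $\theta$, uniformly in $\tau\in[0,1]$,
\[e(-\tau\theta)\big(1-\tau+\tau e(\theta)\big)=\exp\big(-2\pi^2\tau(1-\tau)\theta^2+O(\abs\theta^3)\big).\]
Since $\sum_{n\in B}\abs{r/n}^3\ll N^{-1/5}$, each such $F(r)$ has positive real part. As $F(0)=1$, this range contributes at least $1$.

Suppose next that $N^{3/5}<\abs r\leq N/W$. Then $\|r/n\|\geq\frac12N^{-2/5}$ for every $n\in B$. By (1) and \eqref{eq-decay} we have $\abs{F(r)}\leq\exp(-N^{1/10}/L)$, so this range contributes $o(1)$.

Finally suppose that $N/W<\abs r\leq Q/2$. Let $I=[r-N/W,r+N/W]$ and $\cE(r)=\cQ_B\setminus\cD_I$. The interval $I$ contains no multiple of $Q$, so (2) shows that $\cE(r)$ is non-empty. Each $n\in B$ lies in at most $2L$ of the sets $B_q$, and so at least $\abs{\cE(r)}W^3/(2L)$ elements of $B$ have no multiple in $I$. Each of these satisfies $\|r/n\|\geq1/(2W)$. Hence \eqref{eq-decay} gives
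\[\abs{F(r)}\leq\exp\Big(-\frac{W\abs{\cE(r)}}{2L^2}\Big)\leq N^{-6\abs{\cE(r)}}.\]

Fix a set $\cE\subset\cQ_B$ of size $j\geq1$; there are at most $(2N)^j$ choices. If $\cE(r)=\cE$, then by (2) the integer $r$ is within $N/W$ of a multiple of $[\cQ_B\setminus\cE]$. Modulo $Q$ there are at most $\prod_{q\in\cE}q\leq(2N)^j$ such multiples, so there are at most $N(2N)^j$ such $r$. The last range therefore contributes at most
\[\sum_{j\geq1}N(2N)^{2j}N^{-6j}=o(1)\]
in absolute value, and the proof is complete.
\end{proof}

\section{Preparatory lemmas}\label{sec-lemmas}

We now choose the set $B$ in Proposition~\ref{prop-main}. Put
\[w=\exp(L^{0.96}),\qquad w'=\exp(L^{0.97}),\qquad y=\exp(L^{0.98}),\]
and note that
\begin{equation}\label{eq-smoothpart}
y^{10\log L}<W/2.
\end{equation}
Call $n\in\cM\cap(N,2N]$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $\Omega(n)\leq10\log L$, where $\Omega$ counts prime factors with multiplicity,
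\item[(R2)] $n$ has a prime factor in each of $(w,w']$ and $(w',y]$, and
\item[(R3)] every prime power dividing $n$ is at most $N/W^4$.
\end{enumerate}

\begin{lemma}\label{lem-regular}
All but $O(N/L^{1.01})$ elements of $\cM\cap(N,2N]$ are regular.
\end{lemma}
\begin{proof}
We have $\sum_{n\leq2N}(3/2)^{\Omega(n)}\ll NL^{1/2}$ (see \cite[Section 7.4]{MV}). Since $10\log(3/2)>4$, only $O(N/L^3)$ integers up to $2N$ fail (R1).

For (R2), apply Lemma~\ref{lem-sieve} with $D=1$, $x=2N$ and $z=N^{1/2}$, taking $\cE$ to be the set of primes in either interval. In both cases $\sum_{p\in\cE}\frac1p=0.01\log L+O(1)$, so there are $O(N/L^{1.01})$ exceptions.

For (R3), the proper prime powers exceeding $N/W^4$ divide $O(N^{2/3})$ integers up to $2N$ in total. Any other exception has the form $n=Dp$, with $D<2W^4$ and $p>N/W^4$. For fixed $D$, apply Lemma~\ref{lem-sieve} with $x=2N/D$ and $z=N^{1/2}$, taking $\cE$ to be the set of all primes up to $z$. Summing over $D$, the number of these exceptions is
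\[\ll\frac N{L^2}\sum_{D<2W^4}\frac1{\varphi(D)}\ll\frac{N\log W}{L^2}=\frac N{L^{1.01}}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem-prune}
Every $A\subset\cM\cap(N,2N]$ has a subset $B$ of regular elements such that $\abs{A\setminus B}\leq N/L^{1.005}$ and
\begin{equation}\label{eq-popular}
\abs{B_q}\geq\frac N{qL^{1.01}}\quad\textrm{for all }q\in\cQ_B.
\end{equation}
\end{lemma}
\begin{proof}
Start with the set $B$ of regular elements of $A$. As long as some $q\in\cQ_B$ violates \eqref{eq-popular}, delete all of $B_q$. After this deletion $q$ no longer belongs to $\cQ_B$, so no prime power is used twice. By Lemma~\ref{lem-regular}, the total number of elements lost is
\[\ll\frac N{L^{1.01}}\Big(1+\sum_{q\leq2N}\frac1q\Big)\ll\frac{N\log L}{L^{1.01}},\]
which is at most $N/L^{1.005}$ for large $N$.
\end{proof}

\section{Finding a common multiple}\label{sec-glue}

It remains to verify the second hypothesis of Proposition~\ref{prop-fourier}. As in \cite{Cr,Bl1}, we attach to each $q\in\cD_I$ a multiple of $q$ in $I$ with many small prime factors. Using Lemma~\ref{lem-sieve}, we can make this multiple divisible by most small primes, when these are weighted by $1/p$. A short interval contains at most one such integer.

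\begin{proposition}\label{prop-glue}
Let $B\subset\cM\cap(N,2N]$ consist of regular elements and satisfy \eqref{eq-popular}. Then every closed interval $I$ of length $2N/W$ contains an integer divisible by all $q\in\cD_I$.
\end{proposition}
\begin{proof}
For an integer $x$, put
\[E(x)=\sum_{\substack{p\leq w\\ p\nmid x}}\frac1p.\]
We first observe that at most one integer $x\in I$ has $E(x)\leq0.1\log L$. If $x\neq x'$ both had this property, then
\[\sum_{p\mid x-x'}\frac1p\geq\sum_{p\leq w}\frac1p-E(x)-E(x')\geq0.76\log L-O(1).\]
However, $0<\abs{x-x'}\leq N$, so the left-hand side is at most $\log\log L+O(1)$, a contradiction. It is therefore enough to show that each $q\in\cD_I$ divides some $x\in I$ with $E(x)\leq0.1\log L$. (If $\cD_I$ is empty then any integer in $I$ will do.)

Fix $q\in\cD_I$, and let $B_q'$ be the set of $n\in B_q$ that have a multiple in $I$. By (R3) and \eqref{eq-popular} we have $\abs{B_q}\geq W^4/L^{1.01}\geq2W^3$, and hence
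\begin{equation}\label{eq-many}
\abs{B_q'}\geq\frac12\abs{B_q}\geq\frac N{2qL^{1.01}}.
\end{equation}
Write each $n\in B_q'$ as $n=qdm$, where all prime factors of $d$ exceed $y$ and all prime factors of $m$ are at most $y$. By (R2), $n$ has two distinct prime factors in $(w,y]$. At most one of them divides $q$, so $m>w$. By (R1) and \eqref{eq-smoothpart} we have $m<W/2$, and so $qd>2N/W$.

For each $d$ that occurs, $I$ consequently contains exactly one multiple of $qd$, which we call $x_d$. Every $n\in B_q'$ with this value of $d$ divides $x_d$. In particular, its factor $m$ is not divisible by any prime $p\leq w$ with $p\nmid x_d$. We apply Lemma~\ref{lem-sieve} to this set of primes, with $D=qd$, $x=2N/(qd)$ and $z=w$. This is allowed because $2N/(qd)\geq m>w$. Since $D/\varphi(D)\ll\log L$, the number of $n\in B_q'$ with the given $d$ is
\[\ll\frac N{qd}\cdot\frac{\log L}{L^{0.96}}\,e^{-E(x_d)}.\]
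Furthermore
\[\sum_d\frac1d\leq\prod_{y<p\leq2N}\Big(1-\frac1p\Big)^{-1}\ll L^{0.02}.\]
Summing over $d$ and comparing with \eqref{eq-many}, we find that
\[\frac N{qL^{1.01}}\ll\frac{N\log L}{qL^{0.94}}\max_de^{-E(x_d)}.\]
Thus some $d$ satisfies $E(x_d)\leq0.07\log L+\log\log L+O(1)\leq0.1\log L$. Since $q\mid x_d$, this is the integer we need.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Let $B$ be given by Lemma~\ref{lem-prune}. If $B$ is empty then \eqref{eq-range} forces $t=0$, and there is nothing to prove. Otherwise (R2) shows that $\cQ_B$ contains a power $q$ of a prime not exceeding $y$. By (R1) and \eqref{eq-smoothpart} we have $q<W$, and so \eqref{eq-popular} gives
\[\abs B\geq\frac N{WL^{1.01}}\geq N^{9/10}.\]
This is the first hypothesis of Proposition~\ref{prop-fourier}, and Proposition~\ref{prop-glue} supplies the second. The result follows.
\end{proof}

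\appendix

\section{The lower bound}\label{app}

We prove Proposition~\ref{prop-lower} by building $M$ out of blocks that are coprime to one another, each with reciprocal sum just below $1$. The next lemma ensures that each block needs only one exponential.

\begin{lemma}\label{lem-rough}
There is a constant $C\geq2$ such that, for all sufficiently large $z$, the elements of $\cM\cap(z,\exp(z^C)]$ with no prime factor up to $z$ have reciprocal sum at least $1$.
\end{lemma}
\begin{proof}
Let $x\geq e^z$, and let $T(x)$ be the number of $n\in\cM\cap(1,x]$ with no prime factor up to $z$. For squarefree $d$, write
\[\#\{n\in\cM\cap[1,x]:d\mid n\}=g(d)\frac{\operatorname{li}(\kappa x+h)}{\varphi(\kappa)}+r_d,\]
where $g$ is multiplicative, with $g(p)=0$ if $p\mid h$, $g(p)=1/p$ if $p\mid\kappa$, and $g(p)=1/(p-1)$ otherwise. As $2\mid\kappa h$, we have $g(p)\leq1/2$ for every $p$.

If $(d,h)>1$ then $r_d=O(1)$. Otherwise $r_d$ is, up to $O(1)$, the error term in the count of primes up to $\kappa x+h$ that are congruent to $h$ modulo $\kappa d$. The Bombieri--Vinogradov theorem therefore gives
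\[\sum_{\substack{d\leq x^{1/3}\\ d\textrm{ squarefree}}}\abs{r_d}\ll\frac x{(\log x)^3}.\]
We apply the fundamental lemma of sieve theory \cite[Theorem 18.11]{Ko} in dimension $1$, with level $x^{1/3}$. Since $z\leq\log x$, it yields
\[T(x)=(1+o(1))\frac{\operatorname{li}(\kappa x+h)}{\varphi(\kappa)}\prod_{p\leq z}(1-g(p))+O\Big(\frac x{(\log x)^3}\Big)\geq\frac{cx}{\log x\log z}\]
for some constant $c>0$, where the $o(1)$ tends to $0$ as $z\to\infty$, uniformly in $x\geq e^z$. Every integer counted by $T$ exceeds $z$. By partial summation, the reciprocal sum in the lemma is at least
\[\int_{e^z}^{\exp(z^C)}\frac{T(x)}{x^2}\,dx\geq c(C-1),\]
and it suffices to take $C=2+1/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Let $z_0$ be a large constant and put $z_{j+1}=\exp(z_j^C)$. By Lemma~\ref{lem-rough} we can choose, adding one element at a time, a set $M_j\subset\cM\cap(z_j,z_{j+1}]$ whose elements have no prime factor up to $z_j$, such that
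\[1-\frac1{z_j}\leq R(M_j)<1.\]
Let $M=\bigcup_jM_j$.

All prime factors of $[M_j]$ lie in $(z_j,z_{j+1}]$, so the integers $[M_j]$ are pairwise coprime. If $S\subset M$ is finite and $R(S)\in\bbz$, it follows that $R(S\cap M_j)\in\bbz$ for every $j$. Since $R(M_j)<1$, each $S\cap M_j$ is empty, and hence so is $S$.

To count the blocks, put $y_j=2Cz_j^C$, so that $y_j\geq\kappa z_j$. Then
\[y_{j+1}=2C\exp(Cz_j^C)\leq e^{y_j},\]
whence $\log^*y_j\leq j+O(1)$. Thus $M_j\subset[1,N/\kappa]$ for all $j\leq\log^*N-O(1)$. As $\sum_j1/z_j$ converges, we conclude that $R(M\cap[1,N/\kappa])\geq\log^*N-O(1)$.
\end{proof}

\end{document}
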